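# The Einstein Tensor from Unregulated Field Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein tensor was recently expressed through a UV-regulated Wightman function, an auxiliary object whose definition already involves Synge's world function. We show that the regulator can be dispensed with. The Einstein tensor is the mixed coincidence derivative of an explicit rational expression in the first four derivatives of the physical Wightman function. The formula holds for every Hadamard state in every dimension $D\geq3$, and it contains neither the mass nor the curvature coupling. It is also exactly invariant under smooth invertible reparametrizations of the correlator, so it uses only the knowledge of which pairs of events are equally correlated. We prove that no scalar of lower derivative order has these properties. For $D\geq4$, we also treat correlators that are not of Hadamard form.

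## I. Introduction

A quantum field on a curved spacetime carries a record of the geometry in its correlations. For physically admissible states, the Hadamard condition fixes the ultraviolet (UV) singularity of the two-point function in terms of the geodesic distance and the field equation [1–3]. One may therefore try to reverse the usual order of the theory and read the geometry off the field.

Saravani, Aslanbeigi and Kempf did this for the metric, using the scalar propagator [4]. Perche and Martín-Martínez extended their formula to the Wightman function and related it to detector measurements [5]. Perche and Shalabi inferred curvature from the response of detectors whose shapes are prescribed in Fermi normal coordinates [6]. These works suggest that correlation could replace distance as the basic notion [7].

Such a replacement should extend to Einstein's equations. The closest result is due to Zambianco and Kempf [8], who asked for the Einstein tensor directly, without first reconstructing and differentiating the metric. They proved that no pointwise function of the Wightman function $W$ yields it through a mixed coincidence derivative. They then obtained it from a regulated family $W_{\ell_0}$, defined by shifting Synge's world function inside the Hadamard form. More recently, Cui studied the reconstruction of metrics and sectional curvatures from smooth classical correlation kernels [9].

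The family $W_{\ell_0}$ is not a physical correlator, and to form it one must already know the world function. This leaves open whether there is a direct formula for the Einstein tensor whose only input is $W$.

We show that there is. The main difficulty is that the state and the field parameters enter $W$ at the same order as the curvature, or earlier. To leading order, however, they enter through functions of the geodesic distance, which change the values of $W$ without moving its level sets. We therefore build the formula from invariants of the level sets. Compared with Ref. [8], the result needs no regulator and no knowledge of the field parameters, has no exceptional coupling, and holds in all dimensions $D\geq3$.

Section II recalls the existing formulas and what they require. Section III introduces the invariants. Section IV derives the Einstein and Ricci tensors from them, and Sec. V treats more general correlators. We conclude in Sec. VI. The appendices contain a no-go result for lower derivative orders, the detailed calculations, and a regulator-free formula for the Riemann tensor.

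*Conventions.* The spacetime $(\mathcal M,g)$ is smooth and globally hyperbolic, with signature $(-,+,\dots,+)$ and dimension $D\geq3$. We set $d=D-1$. Spheres have positive curvature. Subscripts on a biscalar denote partial derivatives, unprimed at $\mathsf x$ and primed at $\mathsf x'$, as in $X_{\mu\nu'}=\partial_\mu\partial_{\nu'}X$. The two points are always spacelike separated, so that $W$ is smooth, real and symmetric. The coincidence limit $[X]$ is the limit $\mathsf x'\to\mathsf x$ within any closed cone of spacelike directions.

## II. Curvature recovery from two-point functions

Consider a real scalar field obeying $(\Box-m^2-\xi R)\hat\phi=0$. In a Hadamard state, its Wightman function at nearby spacelike separated points has the form [2,3]

$$
W=\alpha_D\left(\frac{U}{\sigma^{j}}+V\log\sigma+w\right),\qquad j=\frac{D-2}{2},\qquad \alpha_D=\frac{\Gamma(j)}{2(2\pi)^{D/2}} .
\tag{1}
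$$

Here $\sigma$ is Synge's world function and $U=\Delta^{1/2}+\sigma U_1$, with $\Delta$ the van Vleck determinant. The biscalars $U_1$, $V$ and $w$ are smooth, and $V=0$ for odd $D$. We have absorbed the reference length of the logarithm into $w$, which carries the state dependence. Equation (1) is all that we use from the field equation.

The leading singularity gives the metric [4,5]:

$$
g_{\mu\nu}=-[\Sigma_{\mu\nu'}],\qquad \Sigma\equiv(W/\alpha_D)^{-1/j}.
\tag{2}
$$

For $D=4$, Ref. [8] defines $W_{\ell_0}$ by replacing $\sigma$ with $\sigma+\ell_0^2/2$ in the pole and the logarithm of Eq. (1), and finds

$$
2\pi^2\ell_0^4\,[\partial_\mu\partial_{\nu'}W_{\ell_0}]
=g_{\mu\nu}-\frac{\ell_0^2}{12}\bigl(R_{\mu\nu}+6[V]g_{\mu\nu}\bigr)+\mathcal O(\ell_0^4\log\ell_0),
\tag{3}
$$

where $2[V]=m^2+(\xi-\tfrac16)R$. The tensor in parentheses equals $G_{\mu\nu}$ when $m=\xi=0$. It determines $G_{\mu\nu}$ whenever $m$ and $\xi$ are known and $\xi\neq1/12$.

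To apply this prescription to a given $W$, one must separate the terms of Eq. (1) and identify $\sigma$ within them. The obvious way to avoid that step would be a formula

$$
G_{\mu\nu}=[\partial_\mu\partial_{\nu'}\Phi],
\tag{4}
$$

with $\Phi$ a universal function of the value of $W$. This is what the no-go result of Ref. [8] excludes. We keep the form of Eq. (4), but let $\Phi$ depend on derivatives of $W$.

## III. Covariant invariants of the level sets of the Wightman function

Form the bordered $(D+1)\times(D+1)$ matrix of mixed derivatives, and name its determinant and the blocks of its inverse:

$$
M=\begin{pmatrix}0&W_{\nu'}\\ W_\mu&W_{\mu\nu'}\end{pmatrix},\qquad
J=\det M,\qquad
M^{-1}=\begin{pmatrix}-\kappa&n^{\mu}\\ n^{\nu'}&h^{\nu'\mu}\end{pmatrix}.
\tag{5}
$$

The relations $M^{-1}M=MM^{-1}=1$ imply

$$
\begin{gathered}
n^\mu W_\mu=n^{\nu'}W_{\nu'}=1,\qquad h^{\nu'\mu}W_\mu=0,\qquad W_{\nu'}h^{\nu'\mu}=0,\\
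n^\mu W_{\mu\nu'}=\kappa W_{\nu'},\qquad h^{\nu'\mu}W_{\mu\nu'}=d .
\end{gathered}
\tag{6}
$$

Introduce the differential operators

$$
\mathsf LX=h^{\nu'\mu}X_{\mu\nu'},\qquad
\mathsf NX=n^\mu n^{\nu'}X_{\mu\nu'},\qquad
\mathsf TX=\tfrac12\bigl(n^\mu X_\mu+n^{\nu'}X_{\nu'}\bigr).
\tag{7}
$$

For any function $\varphi=\varphi(W)$, Eq. (6) gives

$$
\mathsf L(\varphi X)=\varphi\,\mathsf LX+d\,\varphi'X,\qquad
\mathsf T(\varphi X)=\varphi\,\mathsf TX+\varphi'X,\qquad
\mathsf N\varphi=\varphi''+\kappa\varphi'.
\tag{8}
$$

Our construction uses the three quantities

$$
\begin{aligned}
a&=\mathsf L\log|J|-d(d+2)\,\kappa,\\
b&=\mathsf N\log|J|-(d+2)\bigl(\mathsf T\kappa+\kappa^2\bigr),\\
c&=\mathsf L\kappa-d\,\mathsf T\kappa .
\end{aligned}
\tag{9}
$$

Each is a rational function of derivatives of $W$ of order at most two at each point. No metric or connection appears.

These quantities are biscalars. Indeed, the blocks of $M$ and $M^{-1}$ are bitensors. A change of coordinates multiplies $J$ by one Jacobian depending on $\mathsf x$ and another depending on $\mathsf x'$, and both drop out of $\partial_\mu\partial_{\nu'}\log|J|$.

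The building blocks come from the geometry of real hypersurfaces in complex space, with $(\mathsf x,\mathsf x')$ in place of $(z,\bar z)$. There, $J$ corresponds to the Levi–Fefferman determinant [10] and $\kappa$ to the transverse curvature [11]. The quantity $-a$ corresponds to the Webster scalar curvature as computed by Li, Luk and Son [12], and $c$ to a multiple of the sub-Laplacian of $\kappa$. Our contribution is the relation of these objects to field correlations and to the Einstein tensor.

Now replace $W$ by $\tilde W=F(W)$, where $F$ is smooth and $F'\neq0$. Writing $f=F'$ and $\rho=F''/F'$, we have

$$
\tilde M=f\begin{pmatrix}1&0\\ \rho W_\mu&1\end{pmatrix}M .
\tag{10}
$$

Hence $\tilde J=f^{d+2}J$ and $\tilde\kappa=(\kappa+\rho)/f$, while $n^\mu$, $n^{\nu'}$ and $h^{\nu'\mu}$ are divided by $f$. Equation (8) then yields

$$
\begin{aligned}
f\,\tilde{\mathsf L}\log|\tilde J|&=\mathsf L\log|J|+d(d+2)\rho,\\
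f^2\,\tilde{\mathsf N}\log|\tilde J|&=\mathsf N\log|J|+(d+2)(\rho'+\kappa\rho),\\
f^2\,\tilde{\mathsf T}\tilde\kappa&=\mathsf T\kappa+\rho'-\rho(\kappa+\rho),\\
f^2\,\tilde{\mathsf L}\tilde\kappa&=\mathsf L\kappa+d\,\bigl(\rho'-\rho(\kappa+\rho)\bigr).
\end{aligned}
\tag{11}
$$

All terms containing $\rho$ cancel in Eq. (9), leaving $\tilde a=a/f$, $\tilde b=b/f^2$ and $\tilde c=c/f^2$. The ratios

$$
\mathcal B=\frac{d^3\,b}{a^2}-1,\qquad \mathcal C=\frac{d^4\,c}{a^2}
\tag{12}
$$

are therefore exactly invariant under $W\to F(W)$, at finite separation.

## IV. The Einstein tensor from the physical Wightman function

We now examine $\mathcal B$ and $\mathcal C$ at short distances. Fix a point $p$ and let $x,x'$ be Riemann normal coordinates centred on it. Write $y=x-x'$, $r^2=\eta_{\mu\nu}y^\mu y^\nu$, and $A_{yy}=A_{\mu\nu}y^\mu y^\nu$ for any tensor $A$ at $p$. A ring denotes the trace-free part. The symbol $O_k$ denotes a remainder of order $r^k$ that loses one power of $r$ with each derivative, as defined in Appendix B. These coordinates serve only in the proof, since Eq. (12) can be evaluated in any chart.

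Appendix B shows that every Hadamard two-point function can be written near $p$ as $W=F(S)$, with $F'\neq0$ and

$$
S=\sigma+r^2A_{yy}+r^3\,\omega_\mu(x^\mu+x'^\mu)+O_{4+\epsilon}
\tag{13}
$$

for every $0<\epsilon<1$. The function $F$, the covector $\omega_\mu$ and the trace of $A_{\mu\nu}$ may depend on the state or the field parameters. The trace-free part of $A_{\mu\nu}$ does not:

$$
\mathring A_{\mu\nu}=-\frac{\mathring R_{\mu\nu}}{12(D-2)} .
\tag{14}
$$

By invariance, $\mathcal B$ and $\mathcal C$ can be computed from $S$. This is done in Appendix C for arbitrary $A_{\mu\nu}$ and $\omega_\mu$. One finds that $J$ and $a$ are nonzero at small separation, and that

$$
\mathcal C=-12D\,\mathring A_{yy}+O_{2+\epsilon},
\tag{15}
$$

$$
\mathcal Z\equiv3d^2\mathcal B-(5d+4)\,\mathcal C=(d-2)R_{yy}+2Rr^2+O_{2+\epsilon}.
\tag{16}
$$

Neither $\omega_\mu$ nor the trace of $A_{\mu\nu}$ survives. Inserting Eq. (14) into Eq. (15) gives

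$$
(d-1)\,\mathcal C=(d+1)R_{yy}-Rr^2+O_{2+\epsilon}.
\tag{17}
$$

Equations (16) and (17) contain independent combinations of the Ricci tensor and scalar. We form $\mathcal G=\frac{d-1}{6d}\bigl((d+2)\mathcal C-\mathcal Z\bigr)$, or explicitly

$$
\mathcal G=\frac{(D-1)(D-2)}{2}\left(1-(D-1)^2\,\frac{(D-1)\,b-2D\,c}{a^2}\right).
\tag{18}
$$

In $6d\,\mathcal G$, the coefficient of $R_{yy}$ is $(d+2)(d+1)-(d-1)(d-2)=6d$. The coefficient of $Rr^2$ is $-(d+2)-2(d-1)=-3d$. Thus $\mathcal G=G_{yy}+O_{2+\epsilon}$. At $\mathsf x=p$ we have $y^\mu=\sigma^\mu$ and $r^2=2\sigma$, so

$$
\mathcal G=G_{\mu\nu}\sigma^\mu\sigma^\nu+\mathcal O(r^{2+\epsilon}).
\tag{19}
$$

Differentiating before setting $\mathsf x=p$ gives $\mathcal G_{\mu\nu'}=-2G_{\mu\nu}+\mathcal O(r^\epsilon)$. Since $p$ is arbitrary,

$$
\boxed{\;G_{\mu\nu}=-\tfrac12\,[\partial_\mu\partial_{\nu'}\mathcal G]\;}
\tag{20}
$$

Equation (20) is our main result. *It holds in every dimension $D\geq3$, for every mass and curvature coupling, and in every Hadamard state. It remains true if $W$ is replaced by $F(W)$ for any smooth $F$ with $F'\neq0$.* In four dimensions it reads

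$$
G_{\mu\nu}=\frac{27}{2}\left[\partial_\mu\partial_{\nu'}\,\frac{3b-8c}{a^2}\right].
\tag{21}
$$

The Ricci tensor follows in the same way from Eqs. (17) and (19):

$$
R_{\mu\nu}=\left[\partial_\mu\partial_{\nu'}\left(\frac{\mathcal G}{D-2}-\frac{\mathcal C}{2}\right)\right].
\tag{22}
$$

The invariance means that neither the normalization of the field nor a smooth invertible distortion of the recorded correlations needs to be known. For example, in a zero-mean Gaussian state one may use the correlator $k!\,W^k$ of any Wick power, normal ordered with respect to that state. It is known in metric geometry that comparisons of distances can determine a metric up to a constant factor [13]. That ambiguity is harmless here, because $G_{\mu\nu}$ is unchanged by constant rescalings of $g_{\mu\nu}$.

The last two derivatives in Eq. (20) can be avoided. By Eq. (19), any smooth curve $\mathsf x'(t)$ leaving $\mathsf x$ with spacelike tangent $v$ gives

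$$
G_{\mu\nu}v^\mu v^\nu=\lim_{t\to0}t^{-2}\,\mathcal G\bigl(\mathsf x,\mathsf x'(t)\bigr).
\tag{23}
$$

The remaining four derivatives are necessary, in the following sense. Appendix A shows that a reparametrization-invariant biscalar containing at most three derivatives cannot distinguish de Sitter from Minkowski spacetime. For $D=4$, it also shows that no biscalar with at most three derivatives satisfies Eq. (23), even if the invariance is given up.

Two exactly solvable cases check the coefficients. In de Sitter spacetime of unit radius, an invariant two-point function depends only on the geodesic distance $r$, so we may compute with $S=1-\cos r$. Up to the volume densities, $|J|=\sin^2r$, and $\kappa=\cos r/\sin^2r$. Equation (8) gives $a=-d^2\kappa$, $b=d/\sin^4r$ and $c=0$. Hence

$$
\mathcal G=-\tfrac12(D-1)(D-2)\tan^2r ,
\tag{24}
$$

in agreement with $G_{\mu\nu}=-\tfrac12(D-1)(D-2)g_{\mu\nu}$.

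The Einstein static universe $\mathbb R\times S^3$ of unit radius tests the term containing $c$. Its conformal vacuum has $W\propto1/S$, with $S=\cos\tau-\cos\chi$, where $\tau$ and $\chi$ are the time and angular separations. Here $|J|=S(1+\cos\tau\cos\chi)$ up to the volume densities, and $\kappa=\cos\tau\cos\chi/\bigl(S(1+\cos\tau\cos\chi)\bigr)$. At $\tau=0$, with $\zeta=\tan^2(\chi/2)$,

$$
2S\,a=-\frac{9-4\zeta-9\zeta^2}{1+\zeta},\qquad (2S)^2b=3(1+\zeta)^2,\qquad (2S)^2c=4\zeta .
\tag{25}
$$

Therefore $\mathcal G=-\chi^2+\mathcal O(\chi^4)$, in agreement with $G_{\chi\chi}=-1$.

## V. Correlators beyond the Hadamard form

The Hadamard condition supplied both the form (13) and the value (14) of $\mathring A_{\mu\nu}$. For $D\geq4$, the second input is unnecessary.

Let $W=F(S)$ be any biscalar with $F'\neq0$ and $S$ of the form (13), for some $0<\epsilon<1$ and arbitrary $A_{\mu\nu}$ and $\omega_\mu$. This includes

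$$
W=\sigma^{-\delta}\bigl(1+E_{yy}+O_{2+\epsilon}\bigr),
\tag{26}
$$

with an unknown exponent $\delta\neq0$ and an unknown tensor $E_{\mu\nu}$. Equation (16) still holds, and gives

$$
Z_{\mu\nu}\equiv-\tfrac12[\partial_\mu\partial_{\nu'}\mathcal Z]=(D-3)R_{\mu\nu}+2Rg_{\mu\nu}.
\tag{27}
$$

Its trace is $3(D-1)R$. To take this trace without supplying the metric, define

$$
\gamma_{\mu\nu'}=W_{\mu\nu'}-\left(\kappa+\frac{a}{d^2}\right)W_\mu W_{\nu'} .
\tag{28}
$$

By Sec. III, a reparametrization multiplies $\gamma_{\mu\nu'}$ by $F'$. When it is computed from $S$, Eq. (C4) gives $\kappa+a/d^2=O_0$, so that $\gamma_{\mu\nu'}=-\eta_{\mu\nu}+O_2$. Its product with its inverse is therefore invariant and tends to $g_{\mu\nu}g^{\alpha\beta}$. We obtain

$$
G_{\mu\nu}=\frac{1}{D-3}\left(Z_{\mu\nu}-\frac{D+1}{6(D-1)}\,\bigl[\gamma_{\mu\nu'}(\gamma^{-1})^{\beta'\alpha}\bigr]Z_{\alpha\beta}\right).
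\tag{29}
$$

No field equation enters this formula, and an anomalous dimension does not affect it. Whether a particular interacting theory satisfies Eq. (13) is a question about its operator product expansion, which we do not address.

## VI. Conclusions and outlook

We have written the Einstein tensor directly in terms of the physical Wightman function. The biscalar $\mathcal G$ stands to the Einstein tensor as $2\sigma=g_{\mu\nu}\sigma^\mu\sigma^\nu$ stands to the metric, and it is computed from the level sets of $W$ alone. The auxiliary family of Ref. [8], the knowledge of $m$ and $\xi$, and the restriction $\xi\neq1/12$ are all removed. The cost is a higher number of derivatives, and Appendix A shows that this cost is unavoidable for scalars of this kind.

In units where the field equations read $G_{\mu\nu}=8\pi\langle{:}\hat T_{\mu\nu}{:}\rangle$, the semiclassical Einstein equations are equivalent to

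$$
\mathcal G=8\pi\langle{:}\hat T_{\mu\nu}{:}\rangle\,\sigma^\mu\sigma^\nu+o(\sigma).
\tag{30}
$$

We have not obtained a comparable closed expression for the right-hand side, which depends on the state and on the finite renormalization freedom. Finding one would turn Eq. (30) into an explicit condition on the physical two-point function. It would also be useful to know how stable Eq. (23) is when the derivatives are estimated from detector data.

## Appendix A: A no-go result for lower derivative orders

By a *third-order biscalar* we mean a rule $\mathcal F$ that assigns a number to the values of $W$ and its derivatives of total order at most three, at a pair of distinct points. The number must be the same in all coordinate systems. Because the points are distinct, the coordinates around them can be changed independently. We assume no continuity of $\mathcal F$.

We first need a criterion for two functions to agree to third order. Use coordinates $(z,u)$ and $(z',u')$, with $u,u'\in\mathbb R^{1,D-2}$. Consider a function

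$$
S=s+\tfrac12\phi\,u^2+\tfrac12\bar\phi\,u'^2-\psi\,u\cdot u'+\mathcal O\bigl((|u|+|u'|)^4\bigr),
\tag{A1}
$$

whose coefficients depend on $(z,z')$. At a chosen pair with $u=u'=0$, assume $s_z\neq0$, $s_{z'}\neq0$ and $\psi>0$, and define

$$
t=\partial_{z'}(\phi/s_z),\qquad \bar t=\partial_z(\bar\phi/s_{z'}),\qquad I=t\bar t/\psi^2 .
\tag{A2}
$$

The substitutions $u\to\mu(z)u$ and $z\to z+\tfrac12k(z)u^2$, together with their primed counterparts, leave $s$ unchanged and give

$$
\psi\to\mu\bar\mu\,\psi,\qquad \phi\to\mu^2\phi+k\,s_z,\qquad \bar\phi\to\bar\mu^2\bar\phi+\bar k\,s_{z'} .
\tag{A3}
$$

Thus $t\to\mu^2t$ and $\bar t\to\bar\mu^2\bar t$, and $I$ is invariant.

If $t>0$, we can choose $\mu,\bar\mu$ so that $t=\psi=1$ and $\psi_z=\psi_{z'}=0$ at the pair. We can then choose $k,\bar k$ so that $\phi=\phi_z=\bar\phi=\bar\phi_{z'}=0$ there. The remaining coefficients are $\phi_{z'}=s_z$ and $\bar\phi_z=Is_{z'}$. Hence *two such functions with the same $s$, the same value of $I$ and positive $t$ agree to third order in suitable coordinates.*

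*Invariant biscalars in any dimension.* In de Sitter spacetime of unit radius, use the embedding coordinates $(\sqrt{1-u^2}\cos z,\sqrt{1-u^2}\sin z,u)$. With $\theta=z-z'>0$ small, the geodesic distance $r$ obeys

$$
1-\cos r=1-\cos\theta+\tfrac12\cos\theta\,(u^2+u'^2)-u\cdot u'+\dots
\tag{A4}
$$

For the function $S=r$, this gives $s=\theta$, $\phi=\bar\phi=\cot\theta$ and $\psi=1/\sin\theta$. Therefore $t=I=1/\sin^2\theta$. In Minkowski spacetime, $S=r$ has $s=\theta$ and $\phi=\bar\phi=\psi=1/\theta$, so $t=I=1/\theta^2$. Up to an additive constant, the de Sitter distance at separation $\theta$ thus agrees to third order with the Minkowski distance at separation $\sin\theta$.

Suppose that $\mathcal F$ is invariant under $W\to F(W)$. In invariant states on these two spacetimes, it can be evaluated on $r$. In Minkowski spacetime it is then constant, because Poincaré transformations and dilations relate all spacelike pairs and only rescale $r$. By the previous paragraph, it equals the same constant on nearby spacelike pairs in de Sitter spacetime. No derivative or limit of $\mathcal F$ can therefore give the Einstein tensor of both.

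*Arbitrary biscalars in four dimensions.* We now drop the invariance and fix $m=0$, $\xi=1/6$. We compare two Hadamard states through $S=1/(8\pi^2W)$.

The first is the vacuum of flat spacetime with $z$ identified modulo $2\pi$:

$$
W=\frac1{4\pi^2}\sum_{n\in\mathbb Z}\frac{1}{(\theta+2\pi n)^2+(u-u')^2}.
\tag{A5}
$$

With $s=1-\cos\theta$, we have $\sum_n(\theta+2\pi n)^{-2}=1/(2s)$. Differentiating twice gives $\sum_n(\theta+2\pi n)^{-4}=(3-s)/(12s^2)$. Hence $S$ has the form (A1) with $\phi=\bar\phi=\psi=1-s/3$, and

$$
t=\bar t=\frac{3-2s}{3\sin^2\theta},\qquad I=\frac{(3-2s)^2}{(3-s)^2\sin^4\theta}.
\tag{A6}
$$

The second is the conformal vacuum of $\Omega^2g_{\rm dS}$, where $\Omega$ is smooth and positive and equals $1+\tfrac12\beta(z)u^2$ near the origin. Then $S=\Omega(\mathsf x)\Omega(\mathsf x')(1-\cos r)$. By Eq. (A4), it has the same $s$, with $\phi=\cos\theta+\beta(z)s$, $\bar\phi=\cos\theta+\beta(z')s$ and $\psi=1$. Therefore

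$$
t=\frac{1-\beta(z)s}{\sin^2\theta},\qquad I=\frac{\bigl(1-\beta(z)s\bigr)\bigl(1-\beta(z')s\bigr)}{\sin^4\theta}.
\tag{A7}
$$

Choose

$$
\beta(z)=\frac{9-3e-e^2}{(3-e)^3},\qquad e=1-\cos z .
\tag{A8}
$$

At $z=0$ and $z'=-\theta$, the two factors in the numerator of $I$ are $(3-s)/3$ and $3(3-2s)^2/(3-s)^3$. Equations (A6) and (A7) then give the same $I$ for all small $\theta$. Every third-order biscalar consequently takes the same values along the curve $u'=0$ in the two states.

The first spacetime is flat. In the second, $\Omega=1$ and $\nabla\Omega=0$ at the origin, so there

$$
G_{zz}=-3-2\Omega_{;zz}+2\Box\Omega=-3+6\beta(0)=-1 .
\tag{A9}
$$

The limit of $\mathcal F/\theta^2$ cannot be both $0$ and $-1$. No third-order biscalar therefore satisfies Eq. (23), even if it is tailored to these field parameters. This does not exclude procedures that combine limits taken along several directions.

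## Appendix B: A normal form for the Wightman function

In normal coordinates at $p$, consider small $x,x'$ in the open region $r^2>\delta_0(|x|^2+|x'|^2)$, where $|\cdot|$ is the Euclidean norm. For small enough $\delta_0>0$, this region contains the pairs $(0,x')$ with $x'\neq0$ in any given closed cone of spacelike directions. Within it, $r$ is comparable to $|x|+|x'|$.

We write $X=O_k$ if $|\partial^\alpha X|\leq C_\alpha r^{k-|\alpha|}$ in this region, for every multi-index $\alpha$ in $(x,x')$. The Leibniz and chain rules give the following properties.

- Orders add under multiplication, and each derivative lowers the order by one.
- A smooth function vanishing to order $k$ at the origin is $O_k$.
- We have $r^k=O_k$, and $\log r=O_{-k}$ for every $k>0$.
- If $X=O_k$ with $k>0$ and $\varphi$ is smooth, then $\varphi(X)=\varphi(0)+\varphi'(0)X+O_{2k}$. The same holds for several arguments.

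We use the standard expansions [14,15]

$$
\sigma=\tfrac12r^2-\tfrac16R_{\alpha\mu\beta\nu}x^\alpha x'^\mu x^\beta x'^\nu+O_5,\qquad
\Delta^{1/2}=1+\tfrac1{12}R_{yy}+O_3 .
\tag{B1}
$$

Let $V_p$, $w_p$ and $u_p$ be the values of $V$, $w$ and $U_1$ at $(p,p)$. Define

$$
F(s)=\alpha_D\bigl(s^{-j}+V_p\log s+w_p\bigr),
\tag{B2}
$$

which has $F'<0$ for small $s>0$. Equation (1) gives

$$
e\equiv\frac{\sigma^j}{\alpha_D}\bigl(W-F(\sigma)\bigr)=U-1+\sigma^j\bigl((V-V_p)\log\sigma+w-w_p\bigr).
\tag{B3}
$$

For $D\geq4$ we have $j\geq1$, and the last term is $O_{2+\epsilon}$ for every $\epsilon<1$. For $D=3$ we have $V=0$, and the last term is $r$ times a linear function of $(x,x')$, up to $O_3$. Since $W$ and $\sigma$ are symmetric, so is $e$, and this linear function depends only on $x+x'$. In all cases we may write

$$
e=\tfrac1{12}R_{yy}+\tfrac12u_pr^2-2j\,r\,\omega_\mu(x^\mu+x'^\mu)+O_{2+\epsilon},
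\tag{B4}
$$

with $\omega_\mu=0$ unless $D=3$.

We now solve $F(S)=W$ in the form $S=\sigma(1+\vartheta)$. The equation becomes

$$
(1+\vartheta)^{-j}-1+V_p\sigma^j\log(1+\vartheta)=e .
\tag{B5}
$$

Both $e$ and $V_p\sigma^j$ are $O_2$, since $V_p=0$ when $D=3$. By the implicit function theorem, $\vartheta$ is a smooth function of these two quantities near zero, with linear part $-e/j$. Hence $\vartheta=-e/j+O_4$. This gives Eq. (13) with

$$
A_{\mu\nu}=-\frac{R_{\mu\nu}}{24j}-\frac{u_p}{4j}\,\eta_{\mu\nu},
\tag{B6}
$$

whose trace-free part is Eq. (14).

## Appendix C: Explicit evaluation of the invariants

All quantities in this appendix are formed from $S$. By Eqs. (13) and (B1), $S=\tfrac12r^2+P+O_{4+\epsilon}$, where $P$ is homogeneous of degree four:

$$
P=-\tfrac16R_{\alpha\mu\beta\nu}x^\alpha x'^\mu x^\beta x'^\nu+r^2\mathring A_{yy}+\frac{A^\mu{}_\mu}{D}\,r^4+r^3\varpi,
\qquad \varpi=\omega_\mu(x^\mu+x'^\mu).
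\tag{C1}
$$

The matrix $S_{\mu\nu'}=-\eta_{\mu\nu}+P_{\mu\nu'}+O_{2+\epsilon}$ is invertible at small separation. Call its inverse $H^{\nu'\mu}$. Then

$$
Q\equiv S_{\nu'}H^{\nu'\mu}S_\mu=r^2+y^\mu(P_\mu-P_{\mu'})+y^\mu y^\nu P_{\mu\nu'}+O_{4+\epsilon}.
\tag{C2}
$$

Block inversion of Eq. (5) gives $J=-Q\det(S_{\mu\nu'})\neq0$ and $\kappa=1/Q$, together with

$$
\begin{gathered}
n^\mu=\kappa S_{\nu'}H^{\nu'\mu}=\frac{y^\mu}{r^2}+O_1,\qquad
n^{\nu'}=\kappa H^{\nu'\mu}S_\mu=-\frac{y^\nu}{r^2}+O_1,\\
h^{\nu'\mu}=H^{\nu'\mu}-Q\,n^{\nu'}n^\mu=-\eta^{\mu\nu}+\frac{y^\mu y^\nu}{r^2}+O_2 .
\end{gathered}
$$

Set $s=2S$, and define $q$ and $\lambda$ by $\kappa=(1+q)/s$ and $\log|J|=\log s+\lambda$. Expanding $Q$ and the determinant gives

$$
\begin{aligned}
q&=r^{-2}\bigl(2P-y^\mu(P_\mu-P_{\mu'})-y^\mu y^\nu P_{\mu\nu'}\bigr)+O_{2+\epsilon},\\
\lambda&=-\eta^{\mu\nu}P_{\mu\nu'}-q+O_{2+\epsilon}.
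\end{aligned}
\tag{C3}
$$

Both are $O_2$. Applying Eq. (8) to Eq. (9) yields the exact identities

$$
\begin{aligned}
s\,a&=-d^2-d(d+2)q+s\mathsf L\lambda,\\
s^2b&=d+2q+s^2\mathsf N\lambda-(d+2)\bigl(s\mathsf Tq+q^2\bigr),\\
s^2c&=s\mathsf Lq-d\,s\mathsf Tq .
\end{aligned}
\tag{C4}
$$

In particular, $a\neq0$ at small separation. When the operators act on $q$ or $\lambda$, the following replacements produce only $O_4$ errors:

$$
s\mathsf L\to-(r^2\eta^{\mu\nu}-y^\mu y^\nu)\partial_\mu\partial_{\nu'},\qquad
s^2\mathsf N\to-y^\mu y^\nu\partial_\mu\partial_{\nu'},\qquad
s\mathsf T\to\tfrac12y^\mu(\partial_\mu-\partial_{\mu'}).
\tag{C5}
$$

Up to $O_{2+\epsilon}$, we can therefore write $sa=-d^2+a_1$, $s^2b=d+b_1$ and $s^2c=c_1$, with $a_1,b_1,c_1$ linear in $P$. We evaluate the terms of Eq. (C1) separately.

Take first the Riemann term. Under $x\to x+ty$ and $x'\to x'+t'y$, the bivector $x\wedge x'$ is multiplied by $1+t-t'$, so this term is multiplied by $(1+t-t')^2$. Hence $y^\mu P_\mu=2P$ and $y^\mu P_{\mu'}=y^\mu y^\nu P_{\mu\nu'}=-2P$, which gives $q=0$. Direct differentiation gives $\eta^{\mu\nu}P_{\mu\nu'}=\tfrac13R_{\mu\nu}x^\mu x'^\nu$.

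The other terms are functions of $y$, multiplied in one case by $\varpi$. The operators in Eqs. (C3) and (C5) involve only $\partial_\mu-\partial_{\mu'}$ and the symmetric part of $\partial_\mu\partial_{\nu'}$. On these terms they act as $2\,\partial/\partial y^\mu$ and $-\partial^2/\partial y^\mu\partial y^\nu$, with $\varpi$ behaving as a constant because it is linear in $x+x'$.

A term of degree $k$ in $y$ thus has $q=(k-1)(k-2)P/r^2$ and $\lambda=\Box_yP-q$, where

$$
\Box_y(r^2\mathring A_{yy})=(2d+10)\mathring A_{yy},\qquad \Box_yr^k=k(k+d-1)r^{k-2}.
\tag{C6}
$$

The three operators in Eq. (C5) multiply $\mathring A_{yy}$ by $-2$, $2$ and $2$, respectively. They multiply $r^k$ by $kd$, $k(k-1)$ and $k$. The results are as follows.

| Term in $P$ | $q$ | $\lambda$ | $a_1$ | $b_1$ | $c_1$ |
|---|---|---|---|---|---|
| Riemann term | $0$ | $-\frac13R_{\mu\nu}x^\mu x'^\nu$ | $\frac13(Rr^2-R_{yy})$ | $\frac13R_{yy}$ | $0$ |
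| $r^2\mathring A_{yy}$ | $6\mathring A_{yy}$ | $2(d+2)\mathring A_{yy}$ | $-(d+2)(6d+4)\mathring A_{yy}$ | $-(8d+4)\mathring A_{yy}$ | $-12D\mathring A_{yy}$ |
| $r^4$ | $6r^2$ | $(4d+6)r^2$ | $2d^2r^2$ | $-4d\,r^2$ | $0$ |
| $r^3\varpi$ | $2r\varpi$ | $(3d+4)r\varpi$ | $d^2r\varpi$ | $-2d\,r\varpi$ | $0$ |

Equation (12) gives $\mathcal C=c_1+O_{2+\epsilon}$, which is Eq. (15). It also gives $d^2\mathcal B=d\,b_1+2a_1+O_{2+\epsilon}$. The last two rows drop out of this combination. For the second row we use $d(8d+4)+2(d+2)(6d+4)=4D(5d+4)$. Therefore

$$
3d^2\mathcal B=(d-2)R_{yy}+2Rr^2-12D(5d+4)\mathring A_{yy}+O_{2+\epsilon}.
\tag{C7}
$$

Combining this with Eq. (15) proves Eq. (16).

## Appendix D: The Riemann tensor from the physical Wightman function

The regulator can also be removed from the formula for the Riemann tensor in Ref. [8]. For $D=3$, this tensor is fixed algebraically by Eqs. (2) and (22), so we take $D\geq4$. With $\Sigma$ as in Eq. (2), and $\Sigma^{\rho'\lambda}$ the inverse of $\Sigma_{\lambda\rho'}$, define

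$$
K_{\mu\beta\nu'\alpha'}=\Sigma_{\mu\beta\nu'\alpha'}-\Sigma_{\mu\beta\rho'}\,\Sigma^{\rho'\lambda}\,\Sigma_{\lambda\nu'\alpha'} .
\tag{D1}
$$

This is a bitensor. Up to a constant factor, it is the curvature of the metric on pairs of points that Kim and McCann associate with a cost function [16].

Equations (B3) and (B4) give $\Sigma=\sigma+\varphi(y)+O_{4+\epsilon}$, where

$$
\varphi(y)=r^2A_{yy}-\frac1j\left(\frac{r^2}{2}\right)^{j+1}\left(V_p\log\frac{r^2}{2}+w_p\right)=O_{3+\epsilon}.
\tag{D2}
$$

The third derivatives of $\Sigma$ are thus $O_\epsilon$, and Eq. (B1) yields

$$
K_{\mu\beta\nu'\alpha'}=-\tfrac13\bigl(R_{\mu\nu\beta\alpha}+R_{\mu\alpha\beta\nu}\bigr)+\frac{\partial^4\varphi}{\partial y^\mu\partial y^\beta\partial y^\nu\partial y^\alpha}+O_\epsilon .
\tag{D3}
$$

For $D=4$, the second term depends on the state and can diverge logarithmically. It is totally symmetric, however, and drops out upon antisymmetrization. A symmetric quartic term cancels for the same reason in the curvature estimator of Ref. [9]. Using the first Bianchi identity, we find

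$$
R_{\mu\nu\alpha\beta}=\bigl[K_{\mu\beta\nu'\alpha'}-K_{\nu\beta\mu'\alpha'}\bigr].
\tag{D4}
$$

This holds in any chart containing both points. The Jacobians at the two points differ by $\mathcal O(r)$, while $K=\mathcal O(r^{\epsilon-1})$, so the resulting correction vanishes in the limit. Unlike Eq. (20), this formula uses the values of $W$ and not only its level sets.
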